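\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled,vlined]{algorithm2e}

\begin{document}

\title{A Short Proof that Small Dominating Sets \\
in Degenerate Graphs \\
Can Be Found in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Small Dominating Sets in Degenerate Graphs}
\institute{}

\maketitle

\begin{abstract}
Alon and Gutner proved that a dominating set of size at most $k$ in a
$d$-degenerate graph on $n$ vertices can be found in $k^{O(dk)}n$ time.
We give a shorter proof. Orient the graph so that no outdegree exceeds
$d$. A solution then has at most $dk$ out-neighbors, so among any $dk+1$
vertices there is one that it dominates through the vertex itself or
through one of that vertex's out-neighbors. No other combinatorial fact
is needed. The proof covers black and white graphs and vertex weights.
With a little more bookkeeping, the same observation gives the running
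time $2^{dk}(d+1)^{O(k)}n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note concerns domination in $d$-degenerate graphs, that is, graphs
in which every nonempty subgraph has a vertex of degree at most $d$.
Bounded degeneracy is a weak form of sparseness, shared by planar
graphs, graphs of bounded degree and graphs with an excluded minor. Our
aim is a proof, as elementary as possible, that it makes the dominating
set problem fixed-parameter tractable in linear time.

\textbf{The Dominating Set Problem.} On arbitrary graphs the problem is
$W[2]$-complete when parameterized by the solution size $k$ \cite{DF}.
Alon and Gutner \cite{AG} solved it on $d$-degenerate graphs in
$k^{O(dk)}n$ time. Their algorithm uses exhaustive search when few
vertices remain undominated. Otherwise it branches on the vertices that
dominate at least a $1/k$ fraction of them. The core of their proof
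bounds the number of these vertices by estimating the average degree of
an induced subgraph.

Jones, Lokshtanov, Ramanujan, Saurabh and Such\'y \cite{JLRSS} reduced
the dependence on the parameters to $2^{O(dk)}$. At every step they
classify the vertices by their number of undominated neighbors, use
sparseness to find an undominated vertex with few neighbors in the high
class, and track progress by a measure.

Other work treats wider families, starting with graphs that exclude a
complete bipartite subgraph \cite{PRS,TV}. Fabia\'nski, Pilipczuk,
Siebertz and Toru\'nczyk \cite{FPST} alternate between candidate
solutions and undominated vertices, and bound the number of rounds by a
Ramsey-type argument about semi-ladders. This method was recently
extended by Cheng, Mock and Rossmanith \cite{CMR}. Guillemot \cite{Gui},
adapting an algorithm of Langerman and Morin \cite{LM}, gives a short
search tree algorithm that grows $k$ sets in the intersection closure of
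a set system. Its depth is governed by the longest chain in that
closure. For degenerate graphs, the length of such a chain must in turn
be bounded by excluding complete bipartite subgraphs.

\textbf{Our Results.} We reprove the theorem of \cite{AG} in its full
form, with a deterministic algorithm for black and white graphs
(Theorem~\ref{thm:main}). The proof occupies Section~\ref{sec:main} and
uses no outside result. It needs no density estimate, no classification
by degrees, and no closure operator, chain or semi-ladder. Each of the
proofs above has to show that some structure is small or exists. Here
the branching set consists of $dk+1$ \emph{arbitrary} undominated
vertices and their out-neighbors, so it is small by construction.

The two sections after it are not needed for that proof.
Section~\ref{sec:single} recovers the single-exponential bound of
\cite{JLRSS}, in the form $2^{dk}(d+1)^{O(k)}n$, and
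Section~\ref{sec:weighted} adds weights.

\textbf{Techniques.} We fix one orientation with small outdegrees and
ask, for a dominated vertex, which way the dominating edge points. This
distinction is familiar from approximation algorithms; in particular,
Lenzen and Wattenhofer \cite{LW} use it for graphs of bounded
arboricity. What we add is that it supplies an exact branching rule with
no further work. The division into a small and a large case, and the
treatment of the small case, are taken from \cite{AG}. In
Section~\ref{sec:single}, the idea of setting vertices aside for a final
exact computation comes from \cite{JLRSS}, and that computation is the
standard dynamic program for set cover \cite{FKW}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple $d$-degenerate graph on $n$ vertices,
given by adjacency lists, and $d\ge 1$. We write $N[v]$ for the set
consisting of $v$ and its neighbors, and $N[D]=\bigcup_{v\in D}N[v]$. A
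set $D$ \textit{dominates} a set $X$ if $X\subseteq N[D]$.

In a \textit{black and white graph} we are also given a set
$B\subseteq V$ of black vertices. A \textit{solution} for $(B,k)$ is a
set of at most $k$ vertices, of either color, that dominates $B$. The
ordinary problem is the case $B=V$. In the bound $k^{O(dk)}$ we assume
$k\ge 2$. For $k=1$ it suffices to count the black vertices in each
$N[v]$, which takes time linear in the size of $G$.

Repeatedly delete a vertex of current degree at most $d$, directing its
remaining edges away from it. This orients $G$ with all outdegrees at
most $d$, and shows that $|E|\le dn$. It takes $O(dn)$ time if we
maintain the degrees and a list of the deletable vertices. The graph and
this orientation stay fixed from now on. We write $N^+(X)$ for the set
of all out-neighbors of vertices of $X$, and put
$N^+[X]=X\cup N^+(X)$. Thus $|N^+(X)|\le d|X|$.

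\section{Algorithms for the Dominating Set Problem}

\subsection{Degenerate Graphs}\label{sec:main}

The branching rule comes from the next observation.

\begin{lemma}\label{lem:hit}
If $|X|>dk$, then every set $D$ of at most $k$ vertices that dominates
$X$ contains a vertex of $N^+[X]$.
\end{lemma}

\begin{proof}
As $|N^+(D)|\le dk$, some $x\in X$ lies outside $N^+(D)$. A vertex of
$D$ that dominates $x$ is then $x$ itself or an out-neighbor of $x$.
\qed
\end{proof}

\begin{theorem}[Alon and Gutner \cite{AG}]\label{thm:main}
Given a $d$-degenerate black and white graph on $n$ vertices, one can
find a set of at most $k$ vertices dominating the black vertices, or
determine that there is none, in $k^{O(dk)}n$ time.
\end{theorem}

\begin{proof}
We use Algorithm~\ref{alg:main}. If $|B|\le dk$, it tries every split of
$B$ into $k$ parts. A solution exists exactly when, for some split, each
nonempty part is dominated by a single vertex. If $|B|>dk$, it takes any
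$dk+1$ black vertices $X$. By Lemma~\ref{lem:hit}, every solution
contains some $v\in N^+[X]$, and its other vertices form a solution for
$(B\setminus N[v],k-1)$. Conversely, adding $v$ to a solution for that
instance gives one for $(B,k)$. Correctness follows by induction on $k$.

The recursion has depth at most $k$, and each call makes at most
$(d+1)(dk+1)$ further calls. This number is $k^{O(d)}$, since
$d+1\le 2^d\le k^d$. Hence there are $k^{O(dk)}$ calls. A call examines
at most $k^{dk}$ splits, each in $O(dkn)$ time, because the vertices
dominating a part $P$ are those of $\bigcap_{b\in P}N[b]$. Its remaining
work takes $O(dn)$ time, if we charge the computation of
$B\setminus N[v]$ to the call that receives it. The total is
$k^{O(dk)}n$.
\qed
\end{proof}

\begin{algorithm}
\DontPrintSemicolon
\KwIn{A set $B\subseteq V$ and an integer $k\ge 0$}
\KwOut{A solution for $(B,k)$, or $NONE$ if there is none}
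\lIf{$B=\emptyset$}{\Return{$\emptyset$}}
\lIf{$k=0$}{\Return{$NONE$}}
\eIf{$|B|\le dk$}{
  \ForAll{splits of $B$ into $k$ possibly empty parts}{
    \If{$\bigcap_{b\in P}N[b]\ne\emptyset$ for every nonempty part $P$}{
      \Return{one vertex from each of these intersections}\;
    }
  }
}{
  $X\leftarrow$ any $dk+1$ vertices of $B$\;
  \ForAll{$v\in N^+[X]$}{
    $D\leftarrow Dominate(B\setminus N[v],k-1)$\;
    \lIf{$D\ne NONE$}{\Return{$D\cup\{v\}$}}
  }
}
\Return{$NONE$}\;
\caption{$Dominate(B,k)$}\label{alg:main}
\end{algorithm}

\subsection{A Single-Exponential Bound}\label{sec:single}

The running time improves if the black vertices are examined one at a
time, and the small case is handled by the following well-known dynamic
program.

\begin{lemma}[see \cite{FKW}]\label{lem:dp}
Let $m\ge 1$. For a set $R$ of at most $m$ vertices, a smallest set
dominating $R$ can be found in $O(m2^m n)$ time.
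\end{lemma}

\begin{proof}
For $Y\subseteq R$, let $\gamma(Y)$ be the least size of a set
dominating $Y$. Then $\gamma(\emptyset)=0$, and for $Y\ne\emptyset$,
\[
\gamma(Y)=1+\min\{\gamma(Y\setminus N[v]) : v\in V,\
N[v]\cap Y\ne\emptyset\}.
\]
Encode the subsets of $R$ as $m$-bit numbers. The sets $N[v]\cap R$ are
obtained in $O(mn)$ time from the adjacency lists of the vertices of
$R$. Evaluate $\gamma$ in increasing order of the codes, spending
$O(mn)$ time on each value. Recording a minimizing $v$ for every $Y$
lets us recover the set.
\qed
\end{proof}

\begin{theorem}\label{thm:single}
The problem of Theorem~\ref{thm:main} can be solved in time
\[
O\bigl(dk\,2^{dk}\,(e(d+1)^2)^k\,n\bigr)=2^{dk}(d+1)^{O(k)}n .
\]
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:single} with $S=U=\emptyset$, and answer $NONE$
if it ends without output. Here $S$ is the set of vertices taken so far,
and $U$ is the set of black vertices skipped so far. Any output is
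clearly a solution.

Suppose that $D$ is a solution. Say that a call is \textit{good} if
$S\subseteq D$ and $U\subseteq N^+(D)$. The first call is good. If a
good call selects a vertex $b$, then either $N^+[b]$ contains a vertex
$v\in D$, or $b\in N^+(D)$. In the first case $v\notin S$, as
$b\notin N[S]$, so $|S|<k$ and the call that takes $v$ is good. In the
second case $|U|<dk$, as $b\notin U$, and the call that skips $b$ is
good. Therefore, unless it has already produced an output, the algorithm
reaches a good call with $B\setminus N[S]\subseteq U$. There
$D\setminus S$ dominates $B\setminus N[S]$, so $|S|+|T|\le |D|\le k$ and
a solution is output.

Describe each leaf of the recursion tree by the word of choices leading
to it, writing $0$ for a skip and $j$ for taking the $j$th vertex of
$N^+[b]$. None of these words is a prefix of another, so they extend to
distinct words with exactly $dk$ zeros and $k$ letters from
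$\{1,\ldots,d+1\}$. The number of leaves is therefore at most
\[
\binom{dk+k}{k}(d+1)^k\le (e(d+1)^2)^k .
\]
A path from the root to a leaf consists of $O(dk)$ calls, each taking
$O(dn)$ time, and at most one use of Lemma~\ref{lem:dp} with $m=dk$.
Its cost is thus $O(dk\,2^{dk}n)$.
\qed
\end{proof}

\begin{algorithm}
\DontPrintSemicolon
\KwIn{Sets $S\subseteq V$ and $U\subseteq B$ with $|S|\le k$ and
$|U|\le dk$}
\eIf{there is a vertex $b\in B\setminus(N[S]\cup U)$}{
  \If{$|S|<k$}{
    \lForAll{$v\in N^+[b]$}{$TakeOrSkip(S\cup\{v\},U)$}
  }
  \lIf{$|U|<dk$}{$TakeOrSkip(S,U\cup\{b\})$}
}{
  $T\leftarrow$ a smallest set dominating $B\setminus N[S]$
  (Lemma~\ref{lem:dp})\;
  \lIf{$|S|+|T|\le k$}{output $S\cup T$ and halt}
}
\caption{$TakeOrSkip(S,U)$}\label{alg:single}
\end{algorithm}

\subsection{The Weighted Case}\label{sec:weighted}

As in \cite{AG}, one may give the vertices positive weights and ask for
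a lightest solution for $(B,k)$. Let Algorithm~\ref{alg:main} pick a
lightest vertex from each intersection, complete its loops, and return
the lightest set it has seen. The time bound is unchanged.

To check correctness, let $D$ be a lightest solution. In the small case,
assign every black vertex to a vertex of $D$ that dominates it. The
resulting split yields a set no heavier than $D$. In the large case,
Lemma~\ref{lem:hit} gives a vertex $v\in D\cap N^+[X]$. By induction,
the call for $v$ returns a set no heavier than $D\setminus\{v\}$.

\section{Concluding Remarks}\label{sec:conclude}

\begin{itemize}
\item We never used that the orientation is acyclic. Both theorems hold
for any graph supplied with an orientation whose outdegrees are at most
$d$.
\item The two directions of a dominating edge correspond to two textbook
problems. A vertex outside $N^+(D)$ asks that $D$ hit a set of size at
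most $d+1$, and the other black vertices form a set cover instance with
at most $dk$ elements. Algorithm~\ref{alg:single} runs the usual
algorithm for the first problem, and then the usual algorithm for the
second.
\item The proof is short because it uses the orientation, so it does not
reach the wider families of \cite{CMR,FPST,Gui,PRS,TV}. It would be
interesting to know whether graphs with no $K_{t,t}$ subgraph also admit
a linear time algorithm that is single-exponential in $k$ for every
fixed $t$.
\end{itemize}

\end{document}
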